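\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{note}[theo]{Note}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathrm{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Rp}{\mathbf{R}^+}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
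\newcommand{\eu}{\mathbf{e}}
\newcommand{\oi}{\mathbf{o}}
\newcommand{\reg}{M_o^{\mathrm{reg}}}

\begin{document}
\title[Orbifold limits of Ricci flows]{A short construction of ancient and
immortal Ricci flows with orbifold limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deruelle and Ozuch constructed $4$-dimensional ancient and immortal Ricci flows
which degenerate to Einstein orbifolds by bubbling off hyperk\"ahler ALE
metrics. We give short proofs of their two main theorems, with no
Lyapunov--Schmidt reduction and no computation of obstructions. The ancient
flows come from an explicit conformal change of the bubble and one $L^2$
inequality. The immortal flows come from the maximum principle and Stokes'
formula, and we obtain them for an open set of initial metrics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

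This article is about solutions of the renormalized Ricci flow
\begin{equation}\label{RF}
\partial_tg=-2\Ric(g)+2\Lambda g
\end{equation}
on closed $4$-manifolds which converge to a singular Einstein orbifold as
$t\to-\infty$ or as $t\to+\infty$.

\subsection{Main motivations}
Bamler's structure theory \cite{Bam} allows orbifold singularities in limits of
noncollapsed $4$-dimensional Ricci flows, and Deruelle and Ozuch \cite{DO}
showed that they do occur at infinite time. They turned Biquard's obstruction
to Einstein desingularization \cite{Biq} into an evolution equation
$\dot\zeta=2\Rp_p\zeta$ for the periods $\zeta$ of the bubble at a singular
point $p$. Here $\Rp$ is the selfdual block of the curvature operator. Bubbles
therefore grow out of spherical orbifolds and shrink in hyperbolic ones.

The proof in \cite{DO}, modeled on work of Brendle and Kapouleas \cite{BK}, is a
parabolic Lyapunov--Schmidt reduction. Most of its length goes into an
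approximate kernel of the Lichnerowicz Laplacian: the projections onto it, their
H\"older norms, and their dependence on the parameters. We know of no other
proof. Our aim is to obtain the same theorems without this reduction.

\subsection{Main results}
An \emph{instanton} is a hyperk\"ahler ALE $4$-manifold $(N,g_N)$ asymptotic to
$\RR^4/\Gamma$, where $\Gamma\subset\operatorname{SU}(2)$ is finite and
nontrivial. It is oriented so that its K\"ahler forms are selfdual. Thus
$\Gamma$ acts trivially on $\Lambda^+$. We set $k_\Gamma=b_2(N)$.

Let $\reg$ be the regular part of an orbifold $(M_o,g_o)$. Metrics $g(t)$ on $M$
\emph{converge to $g_o$ outside the orbifold points} if $\iota^*g(t)\to g_o$ in
$C^\infty_{loc}$ for some open embedding $\iota:\reg\to M$. Two solutions are
\emph{isometric} if one diffeomorphism identifies them at every time.

\begin{theo}\label{thm1}
Let $(M_o,g_o)$ be the suspension of $\Sp^3/\Gamma$ with constant curvature and
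Einstein constant $\Lambda>0$. Let $M$ be obtained by gluing any two instantons
$N_1,N_2$ with group $\Gamma$ at its orbifold points. Then $M$ is oriented
homeomorphic to $\#k_\Gamma(\Sp^2\times\Sp^2)$, unless $\Gamma=\ZZ_2$ and $N_1$
and $N_2$ induce the same orientation. In that case it is
$\overline{\CP}{}^2\#\overline{\CP}{}^2$ for this orientation and
$\CP^2\#\CP^2$ for the other one.

Set $\eps_0(t)=e^{\Lambda t/3}$. There is a solution of \eqref{RF} on
$M\times(-\infty,0]$ with the following properties, for some positive constants
$c$, $C$, $C_l$.
\begin{enumerate}
\item\label{it1} For all $l\ge0$,
\begin{gather*}
C^{-1}\eps_0^{-2}\le\sup_M|\Rm|\le C\eps_0^{-2},\qquad
\sup_M|\nabla^l\Rm|\le C_l\eps_0^{-2-l},\\
\sup_M|\Ric|\le C,\qquad \sup_M|\R-4\Lambda|\le C\eps_0^{c}.
\end{gather*}
\item\label{it2} The metrics $g(t)$ converge to $g_o$ outside the orbifold
points, and the Gromov--Hausdorff distance from $(M,g(t))$ to $(M_o,g_o)$ is at
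most $C\eps_0^c$.
\item\label{it3} The nonflat smooth pointed limits of $\eps_0^{-2}g(t)$ as
$t\to-\infty$ are $N_1$ and $N_2$.
\item\label{it4} If $\Gamma=\ZZ_2$, then $\Ric\ge C^{-1}g$. On
$\overline{\CP}{}^2\#\overline{\CP}{}^2$ one also has
$|\Rp-\frac\Lambda3\Id|+|W^+|\le C\eps_0^c$, and the $\operatorname{PIC}_+$
condition $W^+<\frac{\R}{6}\Id$ holds for all $t\le0$.
\end{enumerate}
These solutions include a continuous family of pairwise non-isometric ones, with
$6k_\Gamma-5$ parameters if $k_\Gamma\ge2$, and with $3$ parameters on each of
the above manifolds if $\Gamma=\ZZ_2$.
\end{theo}

Two of these parameters correspond to time translation and scaling of the
unnormalized flow.

\begin{theo}\label{thm2}
Let $(M_o,g_o)$ be a compact oriented Einstein $4$-orbifold with $\Lambda<0$ and
$\Rp<0$, whose singular points $p_i$ are isolated and have groups
$\Gamma_i\subset\operatorname{SU}(2)$. Let $M$ be obtained by gluing an
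instanton at each $p_i$. Let $\lambda_i$ be the largest eigenvalue of
$2\Rp_{p_i}$, and set $\Lambda_0=\min_i\lambda_i$ and
$\eps_0(t)=e^{\Lambda_0t/2}$.

For every initial metric in a nonempty $C^{10}$-open set, the solution of
\eqref{RF} exists on $M\times[0,+\infty)$ and satisfies \eqref{it1} and
\eqref{it2}. In particular there are continuous families of pairwise
non-isometric such solutions with any number of parameters.
\end{theo}

\begin{note}
These statements contain \cite[Theorems 1.1 and 1.2]{DO}, with two corrections
of exponents. First, $\sup|\Rm|$ is printed there as $e^{-t}$ and
$e^{-\Lambda_0t/2}$. We follow \cite[Section 10.2]{DO}, where it is the inverse
square of the scale $\eps_0$ of the bubble.

Second, the bound for $\nabla^l\Rm$ is printed without the factor $\eps_0^{-l}$.
No solution can satisfy it for $l=1$ together with the other conclusions. It
would make $|\Rm|$ tend to infinity on a ball of fixed radius, whose volume is
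bounded below by Bishop--Gromov, whereas $\int|\Rm|^2$ is bounded by the
Gauss--Bonnet formula.

The construction in \cite[Section 8.1]{DO} takes all the $\lambda_i$ equal. This
is not needed here.
\end{note}

\subsection{Related results}
The description of a $4$-dimensional metric by a triple of $2$-forms goes back
to \cite{Ple,AHS}; see also \cite{Fine}. Versions of the Weitzenb\"ock formula of
Lemma \ref{weitz} are in \cite{BR,NO}, and the stability of Einstein metrics
with $\Rp<0$ is studied in \cite{FKS,DO,Art}. The potential of Lemma
\ref{potential} is used in \cite{BH,DO}, and conformal compactifications of
instantons in \cite{Kro2,Via}.

Comparing with an approximate solution by an energy estimate, and sending the
initial time to infinity, is a scheme of Merle \cite{Mer}; see \cite{Tak} for
Ricci flow. That a one-sided spectral bound suffices when the approximation is
good enough is an idea of de Mottoni and Schatzman \cite{dMS}. Stolarski and
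Waldron \cite{SW} avoid moving reference metrics near a fixed ALE space by a
different argument.

The three blow-up regimes of Section \ref{sec-imm} are those of \cite{BK,DO}.
Our equation for the periods imitates the evolution of the K\"ahler class under
K\"ahler--Ricci flow, whose orbifold limits are studied in \cite{GSW,Lott}. The
proof of Lemma \ref{liouville} is the usual decay argument for Yang--Mills
instantons \cite{DK}. No result of \cite{DO} or \cite{BK} is used.

\subsection{Discussion of the proofs}
Both proofs rest on the curvature $F$ of the bundle $\Lambda^+$. It determines
$\Ric$ and $\Rp$, but it does not contain $W^-$, which is the only large part of
the curvature.

In the ancient case take $\Lambda=3$ and $\eps=e^t$. Let $g_\eps$ be an instanton
at scale $\eps$, and let $u_\eps\sim r^2/2$ solve $\Delta u_\eps=4$. The metrics
\[
(1+u_\eps/2)^{-2}g_\eps
\]
solve \eqref{RF} up to an error of size almost $e^{4t}$ in $L^2$. On the other
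hand, once the volume is normalized, the $L^2$ distance between two nearby
solutions grows at most like $e^{7t/2}$. Since $7/2<4$, the flow can be solved
forward from $t=-\infty$, and the deformations of the bubble need no separate
treatment.

In the immortal case we keep the flow close to a crude gluing by a continuity
argument. The only possible loss is a drift of the bubble among instantons. It
is excluded because $F$ is nearly exact on the bubble, which gives
$\dot\zeta\approx2\Rp_p\zeta$ for the actual solution.

\subsection{Organization of the article}
Section \ref{sec-forms} contains the $4$-dimensional identities, and Section
\ref{sec-approx} the approximate solutions. Sections \ref{sec-anc} and
\ref{sec-imm} construct the ancient and the immortal flows, and are independent
of each other. Section \ref{sec-end} deduces the two theorems.

\section{From selfdual forms to Ricci flows}\label{sec-forms}

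\subsection{Frames and notations}
Let $g$ be a metric on an oriented $4$-manifold. A \emph{frame} is a local triple
$\omega=(\omega_1,\omega_2,\omega_3)$ of selfdual $2$-forms with
$\omega_i\wedge\omega_j=2\delta_{ij}\,d\mu_g$. On $\RR^3$-valued forms, $\times$
and $\wedge$ denote the exterior product combined with the cross product and with
the scalar product. Write the Levi-Civita connection of $\Lambda^+$ as
$\nabla_X\omega=-a(X)\times\omega$, and set $d_a=d+a\times{}$ and
$F=da+\frac12a\times a$. Then
\[
d_a\omega=0,\qquad d_aF=0,\qquad d_a^2=F\times{}.
\]

For a symmetric $2$-tensor $k=\mathring k+fg$ with $\mathring k$ traceless, set
\[
k\cdot\omega=\tfrac12\big(\omega(k\,\cdot,\cdot)+\omega(\cdot,k\,\cdot)\big)
=f\omega+\phi,\qquad \phi=\mathring k\cdot\omega,\qquad Dk=(df,d_a\phi).
\]
If $\mathring k=\operatorname{diag}(k_0,\dots,k_3)$ and
$\omega_1=e^{01}+e^{23}$, then $\phi_1=\frac12(k_0+k_1)(e^{01}-e^{23})$, and
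similarly for $\phi_2,\phi_3$. Hence $\phi$ is anti-selfdual,
$2|\phi|^2=|\mathring k|^2$, and $\mathring k=-\sum_i\omega_i\circ\phi_i$ as
endomorphisms. Since $|d_a^*\phi|=|d_a\phi|$, the last identity gives
\begin{equation}\label{div}
|\dv k|+|d\tr k|\le C|Dk|.
\end{equation}

Let $\mathbf R$ be the curvature operator, equal to the identity on the unit
sphere. For one of the two orientations of $\Lambda^+$, which we use for all
frames, $F=\mathbf R\omega$. By the block decomposition of $\mathbf R$,
\begin{equation}\label{F}
F=\Rp\omega+\mathring{\Ric}\cdot\omega,\qquad \R=4\tr\Rp,\qquad
\langle\Ric,k\rangle\,d\mu_g=2F\wedge(f\omega-\phi).
\end{equation}

Let $g'=g+k$ with $|k|\le\frac12$, and let $P=(1+k)^{1/2}$. We call
$\omega'=\omega(P\,\cdot,P\,\cdot)$ the frame of $g'$ \emph{induced} by $\omega$.
It equals $\omega+k\cdot\omega+k*k$, where $*$ denotes contractions whose
coefficients are smooth functions of $k$. The difference $\alpha=a'-a$ of the
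connection forms satisfies $\alpha\times\omega'=-d_a\omega'$.

The map $\alpha\mapsto\alpha\times\omega'$ is an isomorphism. Indeed, if $J_i$
are the complex structures of $\omega'$, then $\alpha\times\omega'=0$ means that
$J_i\alpha_i=-J_j\alpha_j$ for all $i\ne j$, which forces $\alpha=0$. Therefore
\begin{equation}\label{alpha}
\alpha=\alpha_{\rm lin}+k*\nabla k,\qquad |\alpha_{\rm lin}|\le C|Dk|,\qquad
F'-F=d_a\alpha+\tfrac12\alpha\times\alpha,
\end{equation}
where $\alpha_{\rm lin}$ is linear in $k$.

\subsection{Variations of the Ricci curvature}
With $Bk=\dv k-\frac12d\tr k$, recall that
\begin{equation}\label{lich}
-2d_g\Ric(k)+\Li_{Bk}g=\Delta_Lk=\Delta k+2\Rm(k)-\Ric\circ k-k\circ\Ric.
\end{equation}
In an eigenbasis of $k$ one has
$\Rm(k,k):=\langle\Rm(k),k\rangle=2\sum_{m<n}K_{mn}k_mk_n$, where the $K_{mn}$
are the sectional curvatures. The next two lemmas hold for every metric, and
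neither involves $W^-$.

\begin{lemma}\label{weitz}
If $k$ is traceless and compactly supported, then
\[
\int|\nabla k|^2-2\Rm(k,k)=4\int|d_a\phi|^2-\langle\Rp\phi,\phi\rangle .
\]
In particular, for a hyperk\"ahler metric with a parallel frame and $k$
traceless, one has $(\Delta_Lk)\cdot\omega=-(dd^*+d^*d)\phi$.
\end{lemma}

\begin{proof}
Let $2$-forms act on tensors as infinitesimal rotations. The Weitzenb\"ock
formula for $\Lambda^+$-valued forms is
\[
d_ad_a^*+d_a^*d_a=\nabla^*\nabla-\sum_{m<n}(e^{mn})'\circ\mathbf R(e^{mn}),
\]
where the prime denotes the action on the form factor alone. On
$\Lambda^-\otimes\Lambda^+$, this is the full action of
$\frac12(e^{mn}-\star e^{mn})$. In an eigenbasis of $k$ the tensors $e^{mn}k$ are
orthogonal, with squared norms $2(k_m-k_n)^2$. Setting
$K^\star_{mn}=\langle\mathbf R\star e^{mn},e^{mn}\rangle$, we get
\[
4\int|d_a\phi|^2=\int|\nabla k|^2+\sum_{m<n}(K_{mn}-K^\star_{mn})(k_m-k_n)^2 .
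\]
The first Bianchi identity gives $\sum_{m<n}K^\star_{mn}(k_m^2+k_n^2)=0$. Hence
the last sum plus $2\Rm(k,k)$ equals
\[
\sum_{m<n}(K_{mn}+K^\star_{mn})(k_m+k_n)^2=2\sum_{i=1}^3\Rp_{ii}(k_0+k_i)^2
=4\langle\Rp\phi,\phi\rangle .
\]
The last assertion follows by polarization.
\end{proof}

\begin{lemma}\label{cubic}
Let $Q(k)=\Ric(g+k)-\Ric(g)-d_g\Ric(k)$, where $|k|\le\frac12$. For every
compactly supported function $\eta$,
\[
\Big|\int\eta^2\langle Q(k),k\rangle\Big|\le
C\int\eta^2\big(|k||\nabla k||Dk|+|k|^2|\nabla k|^2+|F||k|^3\big)
+|\nabla\eta^2||k|^2|\nabla k| .
\]
\end{lemma}

\begin{proof}
Let $\psi_{\rm lin}=f\omega-\phi$. By \eqref{F} for $g'=g+k$, we have
$\langle\Ric(g'),k\rangle_g\,d\mu_g=2F'\wedge\psi$ for some
$\psi=\psi_{\rm lin}+k*k$. By \eqref{alpha},
\[
\langle\Ric(g')-\Ric(g),k\rangle\,d\mu_g=2d(\alpha\wedge\psi)
+2\alpha\wedge d_a\psi+(\alpha\times\alpha)\wedge\psi
+2F\wedge(\psi-\psi_{\rm lin}).
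\]
Each term is independent of the frame. We obtain
$\langle Q(k),k\rangle\,d\mu_g$ by removing the part which is quadratic in $k$.
Now both $\alpha$ and $d_a\psi$ consist of a linear term bounded by $C|Dk|$ and a
term $k*\nabla k$. What remains is therefore the differential of a form bounded
by $C|k|^2|\nabla k|$, plus a form bounded by
$C(|k||\nabla k||Dk|+|k|^2|\nabla k|^2+|F||k|^3)$. Multiply by $\eta^2$ and
integrate.
\end{proof}

\subsection{Evolution equations}
Let $g(t)$ solve \eqref{RF}, where $\Lambda$ may depend on time. The formula
$D_t\omega=\partial_t\omega-(\partial_tg)\cdot\omega$ extends the connection of
$\Lambda^+$ to a metric connection over space-time. If $A$ is its connection
form, then \eqref{F} gives
\begin{equation}\label{domega}
d\omega+A\times\omega=dt\wedge(\partial_tg)\cdot\omega,\qquad
(\partial_tg)\cdot\omega=-2F+2\Rp\omega-2(\tr\Rp-\Lambda)\omega .
\end{equation}
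The curvature of $A$ is $F+dt\wedge G$. Differentiating $d_a\omega=0$ in a frame
with $D_t\omega=0$ gives $G\times\omega=-d_a((\partial_tg)\cdot\omega)$. Since
$d_aF=0$, this proves the first of the formulas
\begin{equation}\label{evol}
|G|\le C|\nabla\Rp|,\qquad (D_t-\Delta)\Rp=F*F-2\Lambda\Rp .
\end{equation}
The second is Hamilton's equation for the selfdual block \cite{Ham}. On sections
of $\operatorname{End}\Lambda^+$, the commutator of $\nabla$ and $D_t-\Delta$
involves only $\Lambda$, $\Ric$, $F$, $\nabla F$ and $G$. Hence, for bounded
$\Lambda$,
\begin{equation}\label{evolgrad}
(\partial_t-\Delta)|\nabla\Rp|^2\le C(1+|F|)|\nabla F|^2 .
\end{equation}

\section{First approximations}\label{sec-approx}

\subsection{Instantons and their potentials}
We use the following results of Kronheimer \cite{Kro1,Kro2}. An instanton $N$ is
diffeomorphic to the minimal resolution of $\mathbb C^2/\Gamma$. It is simply
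connected, nonflat, and has negative definite intersection form. In a chart at
infinity, $g_N$ and a parallel frame $\omega_N$ differ from the Euclidean metric
$\eu$ and a constant frame $\omega_\eu$ by $\cO(r^{-4})$. Here $\cO$ means that
each derivative gains a factor $r^{-1}$.

The \emph{periods} $\zeta=[\omega_N]\in H^2(N;\RR^3)$ take exactly the values
which vanish on no integral class of square $-2$. These form a connected open
set, the complement of finitely many subspaces of codimension $3$. Over this set
the instantons form a smooth family, with the same $\omega_\eu$ and with locally
uniform asymptotics.

We fix $\kappa=1/24$.

\begin{lemma}\label{potential}
There are a function $u$ on $N$ with $\Delta u=4$ and $|\nabla u|^2\le2u$, and a
chart at infinity defined on all of $(\RR^4\setminus\{0\})/\Gamma$, in which
$\nabla u=r\partial_r$ and, for $r\ge1$,
\[
u=\tfrac12r^2+\cO(r^{-2+\kappa}),\qquad g_N=\eu+\cO(r^{-4+\kappa}),\qquad
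\omega_N=\omega_\eu+\cO(r^{-4+\kappa}).
\]
\end{lemma}

\begin{proof}
In Kronheimer's chart, $\Delta(r^2/2)-4=\cO(r^{-4})$. For $0<\tau<2$, every
function which is $\cO(r^{-\tau-2})$ is the Laplacian of a unique function which
is $\cO(r^{-\tau})$ \cite[Section 8.3]{Joy}. This gives $u$. By Bochner's
formula, $\Delta(2u-|\nabla u|^2)=8-2|\nabla^2u|^2\le0$. Since
$2u-|\nabla u|^2$ tends to $0$ at infinity, it is nonnegative.

Let $\Phi_s$ be the flow of $\nabla u=r\partial_r+Y$, where
$Y=\cO(r^{-3+\kappa})$. For large $r$, the change of coordinates
\[
x\longmapsto\lim_{s\to\infty}e^{-s}\Phi_s(x)
=x+\int_0^\infty e^{-s}Y(\Phi_sx)\,ds=x+\cO(r^{-3+\kappa})
\]
conjugates $\Phi_s$ to the dilation by $e^s$. Extend the new chart by this
property.
\end{proof}

We set $r=0$ outside the chart. For $\eps>0$, let $g_\eps$, $\omega_\eps$ and
$u_\eps$ be the images of $g_N$, $\omega_N$ and $u$ under
$\eps^2\Phi_{-\log\eps}^*$. With derivatives taken for $g_\eps$, set
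\[
\oi=g_\eps-\nabla^2u_\eps,\qquad q=2u_\eps-|\nabla u_\eps|^2\ge0,\qquad
\rho=(\eps^2+2u_\eps)^{1/2}.
\]
The function $\rho$ is comparable to $\eps+r$. From now on, $S=\cO(f)$ means that
$|\nabla^lS|\le C_lf\rho^{-l}$ for all $l$, uniformly in $\eps$. We have
\begin{equation}\label{scale}
\eps\partial_\eps g_\eps=2\oi=\cO(\eps^{4-\kappa}\rho^{-4+\kappa}),\qquad
\eps\partial_\eps u_\eps=q=\cO(\eps^{4-\kappa}\rho^{-2+\kappa}).
\end{equation}
Moreover $|\nabla\rho|\le1$, so that
\begin{equation}\label{rho}
\Delta\rho^2=8,\qquad \Delta\log\rho\ge2\rho^{-2},\qquad
\Delta\rho^{-1}\le-\rho^{-3}.
\end{equation}

\subsection{Definition of the approximate metrics}
Choose disjoint orbifold charts $\{r<2\}$ around the singular points of $M_o$.
The manifold $M$ is the union of $\reg$ and of the regions $\{r<2\}$ of the
instantons, identified along $\{0<r<2\}$. Near each singular point we shall
choose a scale $\eps=\eps(t)$.

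Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $[0,1]$
and to $1$ on $[\frac32,\infty)$. We replace $\rho$ by $(1-\chi(r))\rho+\chi(r)$
and extend it by $1$ to $M$. The metrics $\bar g$ below are extended by $g_o$.
Their error is
\[
\cE=\partial_t\bar g+2\Ric(\bar g)-2\Lambda\bar g .
\]

\subsubsection*{For ancient flows}
By scaling we take $\Lambda=3$. We use stereographic charts, in which
$g_o=(1+r^2/4)^{-2}\eu$, and set
\[
\eps=e^t,\qquad v=1+\tfrac12u_\eps,\qquad
\bar g=(1-\chi(r))\,v^{-2}g_\eps+\chi(r)\,g_o .
\]

\begin{lemma}\label{approx-anc}
On $\{r\le1\}$,
\begin{equation}\label{ricbar}
\Ric(\bar g)=\big(3+\tfrac34q\big)\bar g-v^{-1}\oi,\qquad
\Rp(\bar g)=\big(1+\tfrac14q\big)\Id,
\end{equation}
for the orientation of the instanton. Elsewhere
$\bar g-g_o=\cO(\eps^{4-\kappa})$. On $M$ one has
$\cE=\cO(\eps^{4-\kappa}\rho^{-2+\kappa})$, and hence
$\|\cE\|_{L^2}\le C\eps^{4-\kappa}$.
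\end{lemma}

\begin{proof}
Since $g_\eps$ is Ricci-flat,
\[
\Ric(v^{-2}g_\eps)=2v^{-1}\nabla^2v+(v^{-1}\Delta v-3v^{-2}|\nabla v|^2)g_\eps .
\]
Substituting $2\nabla^2v=g_\eps-\oi$, $\Delta v=2$ and $|\nabla v|^2=v-1-q/4$
gives the first formula. The second follows because $\oi$ is traceless and the
condition $W^+=0$ is conformally invariant. By \eqref{scale},
$\partial_t\bar g=2v^{-2}\oi-v^{-1}q\,\bar g$. Thus
\[
\cE=-u_\eps v^{-2}\oi+\big(\tfrac32-v^{-1}\big)q\,\bar g
\qquad\text{on }\{r\le1\}.
\]
On the rest of $M$, both $\bar g-g_o$ and $\partial_t\bar g$ are
$\cO(\eps^{4-\kappa})$.
\end{proof}

\subsubsection*{For immortal flows}
After scaling $g_o$, we may use normal coordinates as charts. We regard
$\Rp_{p_i}$ as a matrix in the frame $\omega_\eu$. The diffeomorphism type of $M$
does not depend on the periods of the instantons, since these vary in a connected
set. We may therefore take $[\omega_{N_i}]=\mathbf v_i\otimes\Omega_i$, where
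$\Omega_i\in H^2(N_i;\RR)$ is generic and $\mathbf v_i\ne0$ satisfies
$2\Rp_{p_i}\mathbf v_i=\lambda_i\mathbf v_i$. Near $p_i$ we set
\[
\eps=e^{\lambda_it/2},\qquad
\bar g=g_\eps+\chi(r/\eps)(g_o-\eu)-\chi(r)(g_\eps-\eu).
\]

\begin{lemma}\label{approx-imm}
The tensors $\partial_t\bar g$, $\Ric(\bar g)-\Lambda\bar g$ and $\cE$ are
$\cO(\eps^3\rho^{-3})$ in the charts and vanish elsewhere. Moreover
$\Rp(\bar g)=\cO(1)$.
\end{lemma}

\begin{proof}
The bound on $\partial_t\bar g$ follows from \eqref{scale}. For the curvature,
use $\bar g-g_\eps=\cO(\eps^2)$ where $r\le2\eps$, and $\bar g-g_o=\cO(\eps^3)$
where $r\ge1$. In between, $\bar g-\eu$ is the sum of $g_o-\eu=\cO(r^2)$ and
$g_\eps-\eu=\cO(\eps^3r^{-3})$. The tensors $\Ric$ and $\Rp$ are additive in
these two perturbations up to cross terms, which are
$\cO(r^{-2}\cdot r^2\cdot\eps^3r^{-3})$, and both vanish for $g_\eps$.
\end{proof}

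\subsection{The Ricci--DeTurck flow}
In both cases we solve
\begin{equation}\label{RDT}
\cP(g):=\partial_tg+2\Ric(g)-(2\Lambda-\beta)g-\Li_Vg=0,\qquad
V=g^{mn}\big(\Gamma(g)-\Gamma(\bar g)\big)_{mn}.
\end{equation}
Write $h=g-\bar g$. In the immortal case $\beta=0$. In the ancient case $\beta$ is
the mean value of $\frac32\tr_{\bar g}h$ over $(M,\bar g)$, and serves to
normalize the volume. This term has order zero, so short-time existence,
uniqueness and continuous dependence hold as usual. By \cite[Lemma 2.1]{Shi},
\begin{equation}\label{heq}
\partial_th-g^{mn}\bar\nabla_m\bar\nabla_nh=\Rm(\bar g)*h
+\bar\nabla h*\bar\nabla h+(2\Lambda-\beta)h-\cE-\beta\bar g .
\end{equation}

Let $\Psi_t$ be the flow of $-V$. Pulling back by $\Psi_t$ removes the term
$\Li_Vg$ from \eqref{RDT}. On functions, the heat operator of $\Psi_t^*g$
corresponds to $\Box=\partial_t-g^{mn}\bar\nabla_m\bar\nabla_n$. In both cases
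$|\partial_t\rho|\le C\rho$, and $\bar g-g_\eps=\cO(\rho^2)$ on $\{r\le1\}$. So
\eqref{rho} gives
\begin{equation}\label{barrier}
\Box\rho^2\le-7,\qquad \Box\rho^{-1}\ge\tfrac12\rho^{-3}
\qquad\text{wherever $\rho$ and $|h|$ are small.}
\end{equation}

The metrics $\bar g$ have uniformly bounded geometry at scale $\rho$. For a small
fixed $c_0$, and with $\rho=\rho(x,t)$, let
$\mathcal C=B(x,c_0\rho)\times[t-c_0\rho^2,t]$. We need interior regularity in
the following standard form.

\begin{lemma}\label{local}
There is $\delta_0>0$ with the following property. Assume that on $\mathcal C$
one has $|h|\le\delta_0$, $|\beta|\le1$ and
$\rho^2(\cE+\beta\bar g)=\cO(\Theta)$ for a constant $\Theta\le1$. Then
\[
\rho^l|\bar\nabla^lh|(x,t)\le
C_l\big(\Theta+\rho^{-3}\|h\|_{L^2(\mathcal C)}\big).
\]
For a solution starting at time $s$, the same holds on
$\mathcal C\cap\{t\ge s\}$, provided that $\rho^j|\bar\nabla^jh(s)|\le\Theta$ for
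$j\le l+2$ when $\mathcal C$ meets the initial time.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$, and fix $p>6$. By the Gagliardo--Nirenberg inequality,
the nonlinear terms $h*\bar\nabla^2h+\bar\nabla h*\bar\nabla h$ in \eqref{heq}
have $L^p$ norm at most $C\delta_0\|h\|_{W^{2,p}}$. They are absorbed in the
interior $W^{2,p}$ estimate for $\partial_t-\bar\Delta$ \cite[Chapter VII]{Lie}.
Thus $h$ and $\bar\nabla h$ satisfy uniform H\"older bounds on a smaller
cylinder. Now regard \eqref{heq} as a linear system, and apply the linear $L^p$
estimates to it and to its spatial derivatives.
\end{proof}

In particular, the solutions considered below can be continued as long as $|h|$
stays small.

\section{Non-linear analysis: the ancient case}\label{sec-anc}

In this section $t\le T$, where $T$ is very negative. The notation $o(1)$ refers
to $t\to-\infty$, and $\|\cdot\|$ is the $L^2$ norm on $M$.

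Choose a function $\vartheta$ on $M_o$, equal to $0$ near the first singular
point and to $\pi/2$ near the second, with $|d\vartheta|<1$. This is possible
because the two points are at distance $\pi$. The functions
$\eta_1=\cos\vartheta$ and $\eta_2=\sin\vartheta$ extend to $M$. \emph{On
$\supp\eta_j$ we always use the orientation of $N_j$.} By Lemma
\ref{approx-anc}, $|\Rp(\bar g)-\Id|\le C\eps^2$ there.

\subsection{The energy inequality}

\begin{lemma}\label{poincare}
For every function $f$ on $(M,\bar g(t))$, with mean value $\bar f$,
\[
\|f/\rho\|\le C(\|df\|+\|f\|),\qquad \|df\|^2\ge(4-o(1))\|f-\bar f\|^2 .
\]
\end{lemma}

\begin{proof}
If $f$ has compact support in $(N,g_\eps)$, integrating
$\Delta\log\rho\ge2\rho^{-2}$ against $f^2$ gives $\|f/\rho\|\le\|df\|$. The
first inequality follows with a fixed cutoff.

Let $t_n\to-\infty$, and let $f_n$ have mean zero, norm one and bounded
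$\|df_n\|$. By the first inequality, no $L^2$ mass concentrates at the singular
points. So a subsequence converges in $L^2_{loc}(\reg)$ to a function $f$ with
mean zero, norm one and $\|df\|\le\liminf\|df_n\|$. It lifts to an $H^1$ function
on $\Sp^4$, whose first nonzero eigenvalue is $4$.
\end{proof}

\begin{prop}\label{energy}
Let $g(t)$ and $g'(t)$ be two families of metrics with $\cP(g')=0$. Assume that
both satisfy
\begin{equation}\label{H1}
|h|+|\bar\nabla h|\le\eps^\kappa,
\end{equation}
and that on $\supp\eta_1$ and on $\supp\eta_2$,
\begin{equation}\label{H2}
|\cP(g)|+|\Ric(g)-\Ric(\bar g)|+|\Rp(g)-\Id|\le\eps^\kappa .
\end{equation}
If $T$ is negative enough, then $k=g'-g$ satisfies, with norms taken for $g$,
\[
\frac12\frac d{dt}\|k\|^2\le\frac72\|k\|^2+\|\cP(g)\|\,\|k\| .
\]
\end{prop}

\begin{proof}
Write $k=\mathring k+fg$. Let $\phi^j$ and $D^jk$ be defined with the orientation
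of $N_j$, and set $\cD=\|df\|^2+\sum_j\|d_a(\eta_j\phi^j)\|^2$. By \eqref{div},
\[
\|\dv k\|^2+\|Bk\|^2+\sum_j\|\eta_jD^jk\|^2\le C(\cD+\|k\|^2).
\]
Call a quantity \emph{negligible} if it is bounded by $o(1)(\cD+\|k\|^2)$. By
assumption, $|k|$, $|\nabla k|$, $\beta$ and $\R-12$ are $o(1)$, the curvature
$F$ is bounded, and Lemma \ref{poincare} holds for $g$.

Let $V'$ and $\beta'$ correspond to $g'$. Then $V'-V=Bk+Z$, where
$Z=k*\nabla k+k*\bar\nabla h$ satisfies $|Z|\le o(1)|k|$. Also
$\beta'-\beta=6\bar f+o(1)\|k\|$. By \eqref{lich},
\[
\partial_tk=\Delta_Lk+(6-\beta)k+\Li_Vk-(\beta'-\beta)g'-\cP(g)
+\big[\Li_Zg+\Li_{Bk+Z}k-2Q(k)\big].
\]
The $L^2$ product of the bracket with $k$ is negligible. For the two Lie
derivatives, an integration by parts bounds it by
\[
C\int|Z||\dv k|+(|Bk|+|Z|)|k||\nabla k| .
\]
For $Q(k)$, apply Lemma \ref{cubic} with $\eta_1$ and $\eta_2$, and use
$\eta_1^2+\eta_2^2=1$.

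The norm itself varies, through $\partial_tg=-2\Ric+(6-\beta)g+\Li_Vg+\cP(g)$.
The terms containing $\Li_V$ cancel by diffeomorphism invariance. The term
$-2\Ric$ contributes $2\langle\Ric\circ k,k\rangle-\frac12\R|k|^2$, and the first
of these cancels the Ricci terms of $\Delta_L$. The multiples of $|k|^2$ add up
to $(6-\beta-\frac12\R)|k|^2=o(1)|k|^2$. Up to negligible terms and the product
of $\cP(g)$ with $k$, the derivative $\frac12\frac d{dt}\|k\|^2$ is therefore
\[
\int\big(2\Rm(\mathring k,\mathring k)-|\nabla\mathring k|^2\big)
+\int\big(24(f-\bar f)^2-4|df|^2\big)
+4\int f\langle\mathring{\Ric},\mathring k\rangle .
\]

The third integral is negligible by Lemma \ref{poincare}, because
$|\mathring{\Ric}|\le C\eps/\rho+o(1)$. By the same lemma, and since
$|fg|^2=4f^2$, the second integral is at most $-\|df\|^2+(3+o(1))\|fg\|^2$. For
the first integral we use
\[
|\nabla\mathring k|^2=\sum_j|\nabla(\eta_j\mathring k)|^2
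-|d\vartheta|^2|\mathring k|^2
\]
and apply Lemma \ref{weitz} to each $\eta_j\mathring k$. This bounds it by
$-4\sum_j\|d_a(\eta_j\phi^j)\|^2+(3+o(1))\|\mathring k\|^2$. The first two
integrals thus add up to at most $-\cD+(3+o(1))\|k\|^2$, which absorbs the
negligible terms.
\end{proof}

\subsection{Construction of the solution}

\begin{prop}\label{ancient}
For $T$ negative enough, \eqref{RDT} has a solution on $(-\infty,T]$ such that
\begin{gather}
h=\cO(\eps^{4-\kappa}\rho^{-2}),\qquad |\beta|\le C\eps^{4-\kappa},\label{A1}\\
|\Ric(g)-\Ric(\bar g)|+|\Rp(g)-\Id|\le C\eps^{2\kappa}
\quad\text{on each }\supp\eta_j.\label{A2}
\end{gather}
It depends continuously on the periods of $N_1$ and $N_2$.
\end{prop}

\begin{proof}
For $s<T$, let $g_s$ be the solution with $g_s(s)=\bar g(s)$. All constants below
are independent of $s$ and $T$.

\emph{Step 1: $g_s$ satisfies \eqref{A1}.} As long as $g_s$ satisfies \eqref{H1},
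Proposition \ref{energy} applies to the pair $(\bar g,g_s)$, with
$\cP(\bar g)=\cE$. It gives
\[
\|h(t)\|\le C\int_s^te^{\frac72(t-\tau)}e^{(4-\kappa)\tau}\,d\tau
\le C\eps^{4-\kappa}.
\]
This bounds $\beta$, and Lemma \ref{local} gives \eqref{A1}. In particular
$|h|+|\bar\nabla h|\le C\eps^{1-\kappa}$, which improves \eqref{H1}. So $g_s$
exists and satisfies \eqref{A1} on $[s,T]$.

\emph{Step 2: $g_s$ satisfies \eqref{A2}.} Fix $j$ and work on $\supp\eta_j$. Use
frames of $g_s$ induced by frames of $\bar g$, and let $\alpha=a-\bar a$ and
$\gamma=F-\bar F$. By \eqref{alpha} and \eqref{A1},
\begin{equation}\label{gamma}
\alpha=\cO(\eps^{4-\kappa}\rho^{-3}),\qquad
\gamma=\cO(\eps^{4-\kappa}\rho^{-4}),\qquad |F|\le C\eps^{-\kappa}.
\end{equation}
By \eqref{F}, it suffices to show that $|\gamma|\le C\eps^{2\kappa}$. This
already holds where $\rho^2\ge\eps$.

By \eqref{evol}, the function $z=|\Rp-\Id|$ satisfies
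$\Box z\le C\eps^{-2\kappa}$ where it is positive. On the parabolic boundary of
$\{\rho^2\le\eps\}$ we have $z\le C\eps^{2-\kappa}$. By \eqref{barrier}, the
function $C_1\eps^{-2\kappa}(2\eps-\rho^2)$ is an upper barrier for $z$ on this
region if $C_1$ is large. So $z\le C\eps^{1-2\kappa}$ there.

Let $\gamma^+$ be the selfdual part of $\gamma$ for $\bar g$. By \eqref{F},
$|\gamma^+|\le C(z+\eps^2+|h||F|)$. Using this where $\rho\le\eps^{3/4}$, and
\eqref{gamma} elsewhere, we get $\|\eta_j\gamma^+\|\le C\eps^{5/2-2\kappa}$.

Now let $b=\eta_j\alpha$. Then $|d_{\bar a}b-\eta_j\gamma|\le C|\alpha|$, and the
$L^2$ norm of $\alpha$ on $\supp\eta_j$ is at most $C\eps^{3-\kappa}$. By Stokes'
formula,
\[
\big|\,\|(d_{\bar a}b)^+\|^2-\|(d_{\bar a}b)^-\|^2\big|
=\Big|\int b\wedge(\bar F\times b)\Big|\le C\|b\|^2 .
\]
Hence $\|\eta_j\gamma\|\le C\eps^{5/2-2\kappa}$. Finally, average over a ball of
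radius $\eps^{7/6}$ and use $|\bar\nabla\gamma|\le C\eps^{-1-\kappa}$. On
$\{\rho^2\le\eps\}$ this gives
\[
|\gamma|\le C\eps^{-7/3}\eps^{5/2-2\kappa}+C\eps^{7/6}\eps^{-1-\kappa}
\le C\eps^{1/6-2\kappa}=C\eps^{2\kappa}.
\]

\emph{Step 3: convergence.} By Steps 1 and 2, Proposition \ref{energy} applies to
the pair $(g_s,g_{s'})$ for $s'<s$. Thus
\[
\|g_{s'}(t)-g_s(t)\|\le Ce^{\frac72(t-s)}e^{(4-\kappa)s},
\]
which tends to $0$ as $s\to-\infty$. Together with \eqref{A1}, this shows that
$g_s$ converges smoothly on compact time intervals. The limit is the required
solution.

The constants are locally uniform in the periods, and so is the convergence.
Since $u$, $\bar g$ and each $g_s$ depend continuously on the periods, so does
the limit.
\end{proof}

\section{Non-linear analysis: the immortal case}\label{sec-imm}

\subsection{A Liouville theorem}

\begin{lemma}\label{liouville}
An exact anti-selfdual $2$-form $\psi$ on an instanton vanishes if
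$|\psi|\le Cr^{-\sigma}$ for some $\sigma\in(0,1)$.
\end{lemma}

\begin{proof}
Write $\psi=db$ and $I(L)=\int_{r\le L}|\psi|^2=-\int_{r=L}b\wedge db$. On the
round $3$-sphere of radius $L$, the nonzero eigenvalues of $\star d$ on $1$-forms
have modulus at least $2/L$. Hence $|\int b\wedge db|\le\frac L2\int|db|^2$
there. The restriction of $\psi$ to a hypersurface has squared norm
$\frac12|\psi|^2$. It follows that $I(L)\le(\frac14+o(1))LI'(L)$ as $L\to\infty$.
If $\psi\ne0$, this gives $I(L)\ge L^{4-o(1)}$, whereas
$I(L)\le CL^{4-2\sigma}$.
\end{proof}

\subsection{Set-up and a priori estimates}
Fix $\nu>0$ such that $2\Rp(g_o)\le-4\nu$ on $M_o$. Near $p_i$ let
$\sigma=2\nu/|\lambda_i|\in(0,\frac12]$, so that $\eps^\sigma=e^{-\nu t}$. Set
\[
w=e^{-\nu t}\rho^{-\sigma},\qquad \ell=e^{-\nu t/4},\qquad
U=\{\rho\le\ell\},\qquad E=\Ric(g)-\Lambda g .
\]
The weight $w$ is defined on all of $M$, since $\rho=1$ outside the charts. In
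the charts, $w=(\eps/\rho)^\sigma$ and $\eps_0\le\eps\le\ell^8$.

\begin{prop}\label{immortal}
Let $\delta>0$ be small enough, and let $s$ be large enough depending on
$\delta$. If $\rho^l|\bar\nabla^lh(s)|<\eps_0(s)^3$ for $l\le10$, then the
solution of \eqref{RDT} exists on $[s,\infty)$ and satisfies
\begin{equation}\label{boot}
|h|\le\delta w,\qquad |E|\le\delta^{-1}w,\qquad |\Rp|\le\delta^{-1}.
\end{equation}
Moreover $\ell^{-1/2}|\R-4\Lambda|$ is bounded.
\end{prop}

By Lemma \ref{approx-imm}, at time $s$ we have $|E|\le Cw$ and $|\Rp|\le C$, so
the inequalities \eqref{boot} are strict. In the next two claims we work on an
interval $[s,t_1]$ on which \eqref{boot} holds. Constants $C$ are independent of
$\delta$, $s$ and $t_1$, while constants $C_\delta$ may depend on $\delta$. We
always take $s$ large depending on $\delta$.

Since $\rho^2\cE=\cO(\eps^2w)$, Lemma \ref{local} gives
\begin{equation}\label{hder}
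\rho^l|\bar\nabla^lh|\le C\delta w\qquad(l\le8).
\end{equation}
The tensor $E$ solves $\partial_tE=\Delta_LE+2\Lambda E+\Li_VE$, a linear system
whose coefficients are bounded at scale $\rho$ by \eqref{hder}. Interior
estimates for this system and for \eqref{evol} give
\begin{equation}\label{Eder}
\rho^l|\nabla^lE|\le C\delta^{-1}w\quad(l\le4),\qquad
|F|+\rho|\nabla F|\le C_\delta .
\end{equation}
Where $\rho\ge\ell/4$ we have $w\le C\ell^3$. Hence, on this region,
\begin{equation}\label{outer}
\rho^l|\bar\nabla^l(g-g_o)|\le C\ell^3\quad(l\le8),\qquad |V|\le C\ell^2,\qquad
|\Rp|+|\nabla\Rp|\le C .
\end{equation}

\begin{claim}\label{claim1}
One has $|\Rp|\le C$ on $M$. On $U$ one has $|V|^2\le\rho^{-1}$ and
$|\nabla\Rp|^2\le\theta\rho^{-1}$, where $\theta=1+K(t-s)^{-1/2}$ and $K$ depends
only on $\delta$.
\end{claim}

\begin{proof}
We apply the maximum principle on $U$ three times, using \eqref{barrier}. On the
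lateral boundary of $U$ the bounds hold by \eqref{outer}.

By \eqref{evol}, $\Box|\Rp|^2\le C_\delta$. So $|\Rp|^2+C_\delta\rho^2$ is a
subsolution, and $|\Rp|^2\le C+C_\delta\ell(s)^2\le C+1$.

Differentiating the definition of $V$ gives
\[
\partial_tV=B(\partial_tg)+\partial_tg*\bar\nabla h
+g^{-1}*\bar\nabla\partial_t\bar g .
\]
Here $\partial_tg=-2E+\Li_Vg$, and $B(\partial_tg)=\Delta V+\Ric(V)$ by the
Bianchi identity. Since $|V|+|\bar\nabla h|\le C\delta/\rho$, we get
\[
\Box|V|^2\le-2|\nabla V|^2+C\delta\rho^{-1}|V||\nabla V|+C_\delta\rho^{-2}
\le C\delta^2\rho^{-2}|V|^2+C_\delta\rho^{-2}.
\]
Initially $|V|^2<\rho^{-1}$. At a first point of equality we would have
$\Box|V|^2<\frac12\rho^{-3}\le\Box\rho^{-1}$, which is impossible.

Finally let $z=|\nabla\Rp|^2$. By \eqref{Eder} and \eqref{evolgrad}, both $z$ and
$\Box z$ are at most $C_\delta\rho^{-2}$. With $K=2C_\delta$, this gives
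$z<\theta\rho^{-1}$ where $2\rho^2\ge t-s$. Where $2\rho^2\le t-s$, we have
$\Box(\theta\rho^{-1})\ge\frac14\theta\rho^{-3}>\Box z$, and the maximum
principle applies.
\end{proof}

\subsection{Evolution of the periods}
We work near one singular point $p$, and drop the index $i$. On $U$, let
$\omega^0$ be the frame of $g$ induced by $\omega_\eps$, and let $\alpha$ be its
connection form.

Fix $x_0\in N$ with $r(x_0)=1$. Let $\Sigma:[0,1]^2\to N$ be a smooth map, with
variables $(\xi_1,\xi_2)$, which sends the boundary of the square to $x_0$. Since
$N$ is simply connected, finitely many such maps represent a basis of $H_2(N)$.
We only use these. Set $\Sigma_t=\Phi_{\log\eps}\circ\Sigma$ and
$y_t=\frac12\ell x_0$.

We define a frame $\omega$ along $\Sigma_t$ by parallel transport for $g(t)$.
First carry $\omega^0(y_t)$ along the radial segment from $y_t$ to $\eps x_0$,
and then along the curves $\xi_2\mapsto\Sigma_t(\xi_1,\xi_2)$. Integrating along
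these paths gives
\begin{equation}\label{frames}
|\omega-\omega^0|\le C\int|\alpha|,\qquad\text{where }
|\alpha|\le C|\nabla^{g_\eps}g|\le C(\rho+\delta w/\rho).
\end{equation}
Let $\zeta(t)=\int_{\Sigma_t}\omega\in\RR^3$ and $\zeta_0=\int_\Sigma\omega_N$.

\begin{claim}\label{claim2}
In the frame $\omega$ one has $|\int_{\Sigma_t}F|\le C_\delta\eps^4$. Moreover
$|\eps^{-2}\zeta(t)-\zeta_0|\le C_\delta\ell(s)^{1/2}$.
\end{claim}

\begin{proof}
Pull everything back by $\Psi_t$, so that \eqref{domega} applies. The paths then
move with speed at most $C\rho+|V|\le C\rho^{-1/2}$. In the variables
$(\xi_1,\xi_2,t)$, the connection form of $\omega$ is
$A=A_1\,d\xi_1+A_0\,dt$. Since $\omega$ is parallel along the paths, the
variations of $A_1$ and $A_0$ along them are integrals of the curvature
$F+dt\wedge G$.

We first look at the starting point $y_t$. By \eqref{outer}, near $y_t$ the
tensors $g-\eu$, $\omega^0-\omega_\eu$ and $V$ are bounded by $C\ell^2$. Their
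first spatial derivatives, and the time derivatives of $g$ and $\omega^0$, are
bounded by $C\ell$. So $|A_0|\le C\ell$ at $y_t$. Also by \eqref{outer}, the
matrix of $\Rp$ at $y_t$ is within $C\ell$ of $\Rp_p$. Integrating along the
paths, and using \eqref{evol} and Claim \ref{claim1}, we obtain on $\Sigma_t$
\begin{equation}\label{Abound}
|A_1|\le C_\delta\eps^2,\qquad |A_0|+|\Rp-\Rp_p|\le C_\delta\theta\ell^{1/2}.
\end{equation}

At fixed time $F=dA$ on the square, so
$\int_{\Sigma_t}F=-\int_0^1A_1(\xi_1,1)\,d\xi_1$. The frames $\omega(\xi_1,1)$
form a closed loop over one point, and $\partial_{\xi_1}\omega=-A_1\times\omega$.
Integrating around this loop gives $|\int_0^1A_1\,d\xi_1|\le C\sup|A_1|^2$. This
proves the first estimate.

Now integrate \eqref{domega} over the square. There is no boundary term, because
the boundary is mapped to a point. The term $A\times\omega$ contributes at most
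$C\sup(|A_0|\eps^2+|A_1|\eps^{1/2})$. Since $\tr\Rp_p=\Lambda$, the first
estimate and \eqref{Abound} give
\[
|\dot\zeta-2\Rp_p\zeta|\le C_\delta\theta\ell^{1/2}\eps^2 .
\]
By the choice of the instanton, $2\Rp_p\zeta_0=\lambda\zeta_0$. Hence
$X=\eps^{-2}\zeta-\zeta_0$ satisfies
\[
|\dot X-(2\Rp_p-\lambda)X|\le C_\delta\theta\ell^{1/2},
\qquad\text{with }2\Rp_p-\lambda\le0 .
\]
At time $s$ we have $|g-g_\eps|+\rho|\alpha|\le C\rho^2$, so
$|X(s)|\le C\ell(s)^2$ by \eqref{frames}. The claim follows because
$\int_s^\infty\theta\ell^{1/2}\,dt\le C_\delta\ell(s)^{1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{immortal}}
Assume that \eqref{boot} fails for a sequence $\delta\to0$ and, for each of these
$\delta$, for arbitrarily large $s$. We choose $s$ so large that
$C_\delta\ell(s)^{1/2}=o(\delta)$ for all the constants $C_\delta\ge1$ above. Let
$(x_1,t_1)$ be a first point of equality in \eqref{boot}. By Claim \ref{claim1},
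equality holds for $h$ or for $E$. After passing to a subsequence there are three
cases. In each of them, limits exist by \eqref{hder} and \eqref{Eder}.

\emph{First case: $\rho(x_1,t_1)$ is bounded below.} Then $|E|\le Cw$ at this
point, by \eqref{hder} and Lemma \ref{approx-imm}. So equality holds for $h$. The
tensors $\delta^{-1}e^{\nu t_1}h(t_1+t)$ converge on $\reg$ to a solution of
$\partial_tk=\Delta k+2\Rm(k)$ with
\[
k(0)\ne0,\qquad |k|+\rho|\nabla k|\le Ce^{-\nu t}\rho^{-1/2},
\]
where now $\rho=r$ near the singular points. This solution is either ancient or
zero at its initial time. The bound justifies integrations by parts. We apply
Lemma \ref{weitz} to the traceless part of $k$, and $2\Lambda\le-4\nu$ to its
trace part. This gives $\|k(0)\|_{L^2}\le e^{4\nu t}\|k(t)\|_{L^2}$ for $t\le0$.
In both situations $k(0)=0$, a contradiction.

\emph{Second case: $\rho(x_1,t_1)\to0$ and $\rho(x_1,t_1)/\eps\to\infty$.} Rescale
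parabolically by $\rho(x_1,t_1)$, and normalize the tensor for which equality
holds to have norm $1$ at $(x_1,t_1)$. The limit $k$ solves the heat equation on
the flat cone $(\RR^4\setminus\{0\})/\Gamma$. It satisfies $|k|\le r^{-\sigma}$,
with equality at some point at time $0$. If the limit has an initial time, then
$k$ vanishes at that time, which is therefore negative. But $|k|$ is a
subsolution where it is positive, and $\Delta r^{-\sigma}<0$. This contradicts
the maximum principle.

\emph{Third case: $\rho(x_1,t_1)/\eps$ is bounded.} We only use the time $t_1$.
Pull back by $\Phi_{\log\eps}$, so that $\eps^{-2}g\to g_N$.

Assume that equality holds for $E$. In the frame $\omega^0$, the forms
$\delta\eps^{-2}F$ converge locally uniformly to a triple $\psi$ of $2$-forms on
$N$. Since $\delta\Rp\to0$, formula \eqref{F} shows that $\psi$ is anti-selfdual
and nonzero, with $|\psi|\le Cr^{-\sigma}$. It is weakly closed because
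$dF=-\alpha\times F$, and it is therefore smooth. Its periods vanish, by Claim
\ref{claim2} and \eqref{frames}. This contradicts Lemma \ref{liouville}.

Assume that equality holds for $h$. Then $\delta^{-1}(\eps^{-2}g-g_N)$ converges
to a tensor $k\ne0$ with $|k|+r|\nabla k|\le Cr^{-\sigma}$. On compact subsets of
$N$, both $\eps^2|\Ric(g)|$ and $\eps|V|$ are $o(\delta)$, by \eqref{boot} and
Claim \ref{claim1}. So $d_{g_N}\Ric(k)=0$ and $Bk=0$, and $\Delta_Lk=0$ by
\eqref{lich}. The trace of $k$ is harmonic and tends to $0$, so it vanishes. By
Lemma \ref{weitz}, $\phi=k\cdot\omega_N$ is harmonic. Then $d^*\phi$ is a triple
of harmonic $1$-forms tending to $0$. It vanishes by Bochner's formula and the
maximum principle. Hence $\phi$ is closed, that is, $Dk=0$.

By \eqref{alpha}, it follows that $\alpha=o(\delta)$ on compact subsets of $N$.
For any $L$, the part of the radial segment where $\rho\ge L\eps$ contributes at
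most $C(\ell^2+\delta L^{-\sigma})$ to the integral in \eqref{frames}. Therefore
$|\omega-\omega^0|=o(\delta)$ along $\Sigma_{t_1}$, and
\[
\eps^{-2}\zeta(t_1)=\zeta_0+\delta\int_\Sigma\phi+o(\delta).
\]
By Claim \ref{claim2}, the periods of $\phi$ vanish. Lemma \ref{liouville} gives
$\phi=0$, a contradiction.

Thus \eqref{boot} holds as long as the solution exists, and the solution is
immortal by Lemma \ref{local}. Outside $U$, \eqref{outer} gives
$|\R-4\Lambda|\le C\ell$. Integrating the bound on $\nabla\Rp$ of Claim
\ref{claim1} then gives $|\R-4\Lambda|\le C_\delta\ell^{1/2}$ on $M$ for
$t\ge s+1$. \qed

\section{Topology and curvature estimates}\label{sec-end}

\subsection{Topology of the ancient flows}
By the theorems of van Kampen and Mayer--Vietoris, $M$ is simply connected and
$b_2(M)=2k_\Gamma$. The two stereographic charts are related by
$x\mapsto4Ax/r^2$, where $A\in\operatorname{O}(4)$ normalizes $\Gamma$.

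If $\det A=1$, the instantons induce opposite orientations, so the signature is
zero. The spin structure of each $N_j$ restricts on its end to the unique one for
which the flat cone has parallel positive spinors. It is preserved by $A$, so $M$
is spin. Its intersection form is then that of $\#k_\Gamma(\Sp^2\times\Sp^2)$.

If $\det A=-1$, conjugation by $A$ exchanges the two $\operatorname{SU}(2)$
factors of $\operatorname{SO}(4)$. These meet in $\{\pm1\}$, so $\Gamma=\ZZ_2$.
The instantons induce the same orientation, for which the intersection form is
unimodular, negative definite and of rank $2$. It is thus $(-1)\oplus(-1)$.

By Freedman's theorem \cite{Fre}, the intersection form determines a smooth
closed simply connected $4$-manifold up to oriented homeomorphism. This proves
the first part of Theorem \ref{thm1}.

\subsection{Curvature estimates and convergence}
Let $g$ be a solution from Proposition \ref{ancient} or \ref{immortal}. By Lemma
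\ref{local}, $\Rm(g)=\cO(\rho^{-2})$. On a fixed compact subset of the smallest
bubble, $\eps_0^{-2}g$ is $C^2$-close to a nonflat metric. This gives the bounds
on $\Rm$ in \eqref{it1}. The bounds on $\Ric$ and $\R$ follow from \eqref{ricbar}
and \eqref{A2}, or from Proposition \ref{immortal}.

In the ancient case set $\ell=\eps^{1/2}$. In both cases $|g-g_o|\le C\ell$ on
$\{\rho\ge\ell\}$, and the part of $\{\rho\le\ell\}$ in each chart has diameter
at most $C\ell$. So the Gromov--Hausdorff distance to $M_o$ is at most $C\ell$,
and $\ell$ is a positive power of $\eps_0$.

On compact subsets of $\reg$, the tensors $g-g_o$ and $V$ decay exponentially
with all their derivatives. Consider the flow $\Psi_{t_0}\circ\Psi_t^{-1}$ of
$-V$ from time $t$ to time $t_0$. On a given compact set, and for $|t_0|$ large,
it converges smoothly as $|t|\to\infty$ to a map which is $C^1$-close to the
identity. Hence $\iota=\lim\Psi_t^{-1}$ is an open embedding of $\reg$ into $M$,
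and $\iota^*\Psi_t^*g(t)\to g_o$. So $\Psi_t^*g$ satisfies \eqref{it1} and
\eqref{it2}.

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\Psi_t^*g$ solves \eqref{RF}. We take $\Psi_s=\Id$ and translate time by
$s$. The initial metrics of Proposition \ref{immortal} form a nonempty
$C^{10}$-open set. Metrics without isometries are dense, and through each of them
passes an infinite-dimensional slice of pairwise non-isometric metrics
\cite{Ebin}. This gives the families.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We first check \eqref{it3} and \eqref{it4} for the solution $g$ of Proposition
\ref{ancient}. Property \eqref{it3} follows from \eqref{A1}. If $\Gamma=\ZZ_2$,
the instantons are homothetic to the Eguchi--Hanson metric. In a standard
invariant coframe $(\alpha_i)$ of $\Sp^3$,
\[
g_N=\frac{r^2}{\sqrt{1+r^4}}(dr^2+r^2\alpha_1^2)
+\sqrt{1+r^4}\,(\alpha_2^2+\alpha_3^2),\qquad u=\tfrac12\sqrt{1+r^4}.
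\]
Here $\nabla u=r\partial_r$, and $\nabla^2u$ has eigenvalues
$1\pm(1+r^4)^{-1}\ge0$. So $\oi\le g_\eps$, and \eqref{ricbar} gives
$\Ric(\bar g)\ge(3-v)\bar g\ge\frac32\bar g$ on $\{r\le1\}$. Elsewhere $\bar g$
is close to $g_o$. By \eqref{A2}, $\Ric(g)\ge g$ if $T$ is negative enough. If
the two orientations agree, \eqref{A2} also gives the remaining assertions of
\eqref{it4}.

It remains to remove $\beta$. Set
\[
S(t)=\exp\Big(-6t+\int_{-\infty}^t\beta\Big),\qquad \hat t=-\int_t^TS,\qquad
\hat g(\hat t)=S(t)\,\Psi_t^*g(t).
\]
Then $\hat g$ is an unnormalized Ricci flow on $(-\infty,0]$. For
$b\in(0,\frac16)$, the metrics
\[
g^b(\tau)=e^{6\tau}\,\hat g\big(b-\tfrac16e^{-6\tau}\big),\qquad\tau\le0,
\]
solve \eqref{RF}. By \eqref{A1}, corresponding times satisfy
$|\tau-t|+|\log(e^{6\tau}S(t))|\le C\eps^{4-\kappa}$, where $C$ now depends on
$T$. So $g^b$ inherits \eqref{it1}--\eqref{it4} from $\Psi_t^*g$.

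We finally count parameters. An isometry between two instantons preserves the
orientation. It acts on the parallel frames by an element of
$\operatorname{O}(3)$, and on the definite lattice $H_2(N;\ZZ)$ by one of its
finitely many automorphisms. Hence a small generic slice to the
$\operatorname{O}(3)$-orbits in $H^2(N;\RR^3)$ consists of pairwise non-isometric
instantons. Its dimension is $d=3k_\Gamma-3$ if $k_\Gamma\ge2$, and $d=1$ if
$k_\Gamma=1$.

Let $N_1$ and $N_2$ vary in two disjoint small balls of this slice. By
\eqref{it3}, isometric solutions then have the same $N_1$ and $N_2$. They also
have the same $b$, because $\hat g$ has positive scalar curvature and so has
strictly decreasing volume. This gives a continuous family of pairwise
non-isometric solutions with $2d+1$ parameters.
\end{proof}

\end{document}
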